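\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\core}{\mathrm{Core}}
\newcommand{\tsg}{\widetilde{\Sigma_g}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\KK}{\mathbb{K}}

\title{Core Surfaces as Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magee and Puder attached a \emph{core surface} to every subgroup of a closed orientable surface group of genus $g\ge2$. They proved that it is a deformation retract of the corresponding cover and that, for a finitely generated subgroup, a finite folding process constructs it. We give a short, self-contained proof of their theorem. After passing to the dual tiling, their boundary conditions become local convexity, and the core surface becomes a convex hull of the axes of the subgroup.
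\end{abstract}

\tableofcontents

\section{Introduction}

Stallings \cite{Sta83} showed how to encode a f.g.\ (finitely generated) subgroup of a free group by a finite labeled graph. This \emph{core graph} has three descriptions. It is the union of the shortest essential cycles in the corresponding cover. It is the result of folding and pruning a wedge of generators. It is also the quotient of the subtree spanned by the axes of the subgroup. Magee and Puder \cite{MP22} carried the first two descriptions over to the surface group
\[
\Gamma_g=\pi_1(\Sigma_g)=\langle a_1,b_1,\ldots,a_g,b_g\mid R\rangle,\qquad R=[a_1,b_1]\cdots[a_g,b_g],\qquad g\ge2,
\]
and proved that they agree. Here we carry over the third, and use it to shorten their proof.

Give $\Sigma_g$ the cell structure of this presentation, and pull it back to the universal cover $\tsg$ and to every cover $\Upsilon_J=J\backslash\tsg$. A \emph{shortest cycle} is an essential closed edge path with the fewest edges in its free homotopy class.

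\begin{defn}[Core surface {\cite[Definition 1.1]{MP22}}]\label{def:core}
For $1\ne J\le\Gamma_g$, let $U_J\subseteq\Upsilon_J$ be the union of the shortest cycles. Then $\core(J)$ is the union of $U_J$ with those components of $\Upsilon_J\setminus U_J$ that have finitely many $2$-cells. The core surface of the trivial group is one vertex.
\end{defn}

We prove the following theorem. The term ``strongly boundary reduced'' is recalled in Section \ref{sec:BR}, and Theorem \ref{thm:folding} states the folding process in full.

\begin{thm}[Magee--Puder]\label{thm:main}
Let $1\neq J\le\Gamma_g$.
\begin{enumerate}
\item $\core(J)$ is a connected, strongly boundary reduced deformation retract of $\Upsilon_J$, and its boundary cycles are shortest cycles.
\item $\core(J)$ is compact if and only if $J$ is f.g.
\item If $J\le L\le\Gamma_g$, the covering $\Upsilon_J\to\Upsilon_L$ maps $\core(J)$ into $\core(L)$.
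\item The folding process, applied to any finite generating set of $J$ and with any choices, terminates with $\core(J)$.
\end{enumerate}
\end{thm}

Part (4) is \cite[Theorem 5.10]{MP22}, and the other parts come from Propositions 5.3 and 5.8 and Lemma 5.4 there. The theory was developed for the study of random covers \cite{MP23}, and Dang and Wu \cite{DW26} recently used it to compute pro-$p$ closures. The original proof, the only one we know of, relies on Dehn's theorem and on the Birman--Series classification of all shortest representatives of an element and of a conjugacy class \cite{BS87}. It treats cyclic subgroups first, and then determines the topological type of the complementary components of a core surface.

We need none of these ingredients. Thicken a complex by placing a tile of the dual hyperbolic tiling around each vertex. A strongly boundary reduced complex then becomes a hyperbolic surface with convex boundary, so its universal cover embeds in the plane as a convex set. There is a smallest set that can arise in this way for a given $J$: an intersection of half-planes containing the axes of $J$. Both Definition \ref{def:core} and the folding process lead to this set. The proof uses only covering theory, the Hopf--Rinow theorem and elementary hyperbolic geometry.

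\begin{rem}[Earlier work]
Convex unions of hyperbolic tiles were used by Scott \cite{Sco78} to separate subgroups of surface groups, and Patel \cite{Pat14} builds them by filling in non-convex corners. Hulls cut out by half-spaces are standard for cube complexes \cite{Hag08,SW15}, where folding procedures are also known \cite{DL21,BKL22}. Measuring word length by crossings with walls is classical as well; see \cite{BS87,Erl19}. Lemma \ref{lem:geodesics} and Corollary \ref{cor:cycles} are results of Birman and Series, which we reprove. Termination by decreasing boundary length is the perimeter method of McCammond and Wise \cite{MW05}; see also Schupp \cite{Sch03}.

From \cite{MP22} we take the terminology, the plan of running the folding process inside the core surface, and three short arguments, which are credited and reproved where they occur. Our contribution is the identification of $\core(J)$ with a hull (Theorem \ref{thm:hull}) and the proof that results from it.
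\end{rem}

\subsubsection*{Notation}

Paths and cycles run along edges, $|\PP|$ is the length of $\PP$, and $\PP^*$ is its inverse. A cycle is read periodically, so its \emph{lifts} to $\tsg$ are bi-infinite paths. The word \emph{geodesic} and the distance $d$ refer to the graph $\tsg^{(1)}$, whereas \emph{lines} and \emph{segments} are hyperbolic. We call $2$-cells \emph{polygons}.

\subsubsection*{Paper outline}

Section \ref{sec:walls} recalls the dual tiling. Section \ref{sec:tiled} relates tiled surfaces to convex sets and characterizes shortest cycles. Section \ref{sec:BR} shows that boundary reduction terminates. Section \ref{sec:core} introduces the hull and proves Theorem \ref{thm:main}.

\section{Walls and chambers}\label{sec:walls}

Realize the polygon of $\Sigma_g$ as a regular hyperbolic $4g$-gon with angles $\frac{\pi}{2g}$. Then $\tsg$ is the hyperbolic plane, and every $1\ne\gamma\in\Gamma_g$ is a translation along a line, its \emph{axis}. No other line is preserved by a non-trivial power of $\gamma$.

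A \emph{wall} is the perpendicular bisector of an edge. A wall that enters a polygon passes through its center and leaves at a right angle through the midpoint of the opposite edge. Thus a wall runs down the middle of a bi-infinite strip of polygons, every edge meets exactly one wall, and a compact set meets finitely many walls. The walls cut the plane into closed \emph{chambers}, one around each vertex. A chamber is a $4g$-gon with angles $\frac{\pi}{2g}$ whose corners are centers of polygons. By a \emph{half-plane} we always mean an open half-plane bounded by a wall.

\begin{lem}\label{lem:walls}
A path in $\tsg$ is geodesic if and only if it crosses no wall twice.
\end{lem}

\begin{proof}
A path from $u$ to $v$ crosses the walls separating $u$ from $v$ an odd number of times, and the other walls an even number of times. The segment $[u,v]$, perturbed to avoid the centers of polygons, visits a sequence of chambers that gives a path crossing each separating wall once and no other wall.
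\end{proof}

\section{Tiled surfaces and convexity}\label{sec:tiled}

\subsection{Blocks, chains and the thick version}

A \emph{labeled complex} is a $2$-complex whose edges are directed and labeled by $a_1,\ldots,b_g$, and whose polygons are attached along closed paths reading $R$. A polygon lies to the \emph{left} of its attaching path. Morphisms preserve cells, directions and labels. The complex is \emph{folded} if distinct directed edges leaving a vertex read distinct letters and distinct polygons have distinct attaching paths. A \emph{tiled surface}, meaning a subcomplex of a cover of $\Sigma_g$, is folded. We say that $Y$ \emph{carries} $J$ if $Y$ is connected and comes with a morphism $r\colon Y\to\Upsilon_J$ that is surjective on $\pi_1$.

Each vertex has $4g$ places for half-edges, cyclically ordered as in $\Sigma_g$. The unoccupied places are called \emph{hanging half-edges}.

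\begin{defn}[Blocks and chains]
A \emph{block} is a path reading a subword of $\cdots RRR\cdots$. Equivalently, it passes no half-edge, hanging or not, on its left. A \emph{half-block} has length $2g$, and a \emph{long block} has length between $2g+1$ and $4g$. A \emph{chain} is a concatenation of blocks that passes exactly one half-edge on its left at each junction. A \emph{long chain} has two or more blocks, of lengths $2g,2g-1,\ldots,2g-1,2g$. A \emph{half-chain} is a cyclic chain whose blocks all have length $2g-1$.
\end{defn}

In a cover of $\Sigma_g$, a block runs along a polygon, a long chain along a strip of polygons, and a half-chain along a ring of polygons. The path along the rest of the boundary of that polygon, strip or ring is the \emph{complement}. It is shorter for a long block or long chain, and has the same length for a half-block or half-chain.

A directed edge of $Y$ is \emph{exposed} if it has no polygon on its left, and $|\partial Y|$ is the number of exposed directed edges. If $Y$ is folded, then by always taking the leftmost edge we arrange the exposed edges into \emph{boundary paths}. These are cycles or bi-infinite paths, and together they form $\partial Y$. The hanging half-edges cut $\partial Y$ into \emph{maximal blocks}. We count a maximal block of length $0$ between two adjacent hanging half-edges.

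Suppose that $Y$ is folded and $\partial Y$ contains no long block. Its \emph{thick version} $\YY$ is obtained by taking a chamber for each vertex and gluing the appropriate two sides for each edge. This is a hyperbolic surface which is a regular neighborhood of $Y$. Indeed, going around a corner from chamber to chamber traces a block. So each polygon of $Y$ gives an interior point of angle $2\pi$, and
\begin{equation}\label{eq:angle}
\text{a maximal block of length $b$ in $\partial Y$ gives a corner of $\partial\YY$ of angle }(b+1)\tfrac{\pi}{2g}.
\end{equation}
In particular, $\partial Y$ has no half-block exactly when all these angles are at most $\pi$. The half-chains in $\partial Y$ correspond to the closed components of $\partial\YY$ with all angles equal to $\pi$.

\subsection{Convex subcomplexes}

Let $\XX$ be a non-empty convex union of chambers, and let $X\subseteq\tsg$ consist of the cells whose vertices all lie in $\XX$. We call such an $X$ a \emph{convex subcomplex}. As $\partial\XX$ lies on walls, $\XX$ is an intersection of closures of half-planes.

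\begin{lem}\label{lem:convex}
A convex subcomplex $X$ is contractible and has thick version $\XX$. It contains every geodesic between two of its vertices, and the polygons along every half-block, long block or long chain that it contains.
\end{lem}

\begin{proof}
At each corner, $\XX$ contains either all $4g$ chambers or at most $2g$ consecutive ones. So $\XX$ is the thick version of $X$, and $X$ is contractible. A half-block visits $2g+1$ chambers at one corner, so $X$ contains the polygon along it. For a long chain this gives the first polygon. An edge of that polygon extends the second block, which now contains a half-block, and so on. Finally, by Lemma \ref{lem:walls}, a geodesic with both ends in a half-plane stays in it.
\end{proof}

\begin{prop}[Local convexity suffices]\label{prop:local}
Let $Y$ be a folded complex carrying $J$, with no half-block in $\partial Y$. Then $r$ is an isomorphism of $Y$ onto $J\backslash X$, for some $J$-invariant convex subcomplex $X$.
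\end{prop}

\begin{proof}
Extend $r$ to $\YY$ chamber by chamber, and lift it to a map $f\colon\widetilde{\YY}\to\tsg$ of universal covers. By \eqref{eq:angle}, every point has a neighborhood that $f$ maps isometrically onto a disc or onto a sector of angle at most $\pi$. The surface $\widetilde{\YY}$ is complete and locally compact, so any two of its points are joined by a curve of minimal length. The image of this curve is locally straight, hence is a segment of the same length. Thus $f$ is an isometry onto a convex union of chambers $\XX$, and it identifies $\widetilde Y$ with $X$. Since $f$ is equivariant for the surjection $\pi_1(Y)\to J$, we get $Y=J\backslash X$.
\end{proof}

\subsection{Geodesics and shortest cycles}

\begin{lem}\label{lem:geodesics}
A path $\PP$ in $\tsg$ is geodesic if and only if it does not backtrack and neither $\PP$ nor $\PP^*$ contains a long block or a long chain.
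\end{lem}

\begin{proof}
The condition is necessary because complements are shorter. Suppose that $\PP$ is not geodesic, and take a minimal subpath $e\,q\,e'$ that crosses some wall $W$ twice, through the edges $e$ and $e'$. Then $q$ is geodesic, and its ends lie on the same side $S$ of the strip of polygons along $W$.

View $S$ as an abstract bi-infinite labeled path, carrying the trivial group. The maximal blocks of $\partial S$ have length $2g-1$ on the side facing $W$, and length at most $1$ on the other side. By Proposition \ref{prop:local}, $S$ is embedded and convex, so $q\subseteq S$. Hence $q$ runs along $m\ge0$ successive polygons of the strip. Up to inversion, $e\,q\,e'$ is a backtrack if $m=0$, a long block if $m=1$, and a long chain if $m\ge2$.
\end{proof}

The next lemma says that long blocks and long chains do not wrap around a cycle. Its parity argument comes from \cite[Lemma 3.6]{MP22}.

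\begin{lem}\label{lem:wrap}
A long block in a cycle $\CC$ has length at most $|\CC|$. If $\CC$ has no long block, the same holds for a long chain in $\CC$.
\end{lem}

\begin{proof}
The letters of a long block are distinct, which gives the first claim. In the second case the blocks of the chain are maximal in $\CC$. If the chain were longer than $\CC$, its first block would reappear one period later as a block of the chain, necessarily the last one.

Now $a$-letters and $b$-letters alternate both along a block and around a vertex. So each block of a chain starts with the type of letter that ended the previous block. The type of the initial letter therefore changes after the first block, which has even length, and is kept after each middle block, which has odd length. Thus the first and last blocks start with different letters, a contradiction.
\end{proof}

\begin{cor}\label{cor:cycles}
A non-empty cycle $\CC$ in $\Upsilon_J$ is a shortest cycle if and only if its lifts are geodesic.
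\end{cor}

\begin{proof}
If a lift is not geodesic, then by the last two lemmas we can shorten $\CC$ or $\CC^*$, by cancelling a backtrack or by replacing a long block or long chain with its complement. Conversely, let a geodesic lift pass from $v$ to $\gamma v$ in one period. A freely homotopic cycle of length $m\ge0$ gives a path of length $m$ from some $v'$ to $\gamma v'$. Then $n|\CC|=d(v,\gamma^nv)\le nm+2d(v,v')$ for all $n\geq 1$, so $m\ge|\CC|$.
\end{proof}

\section{Boundary reduction and strong boundary reduction}\label{sec:BR}

\begin{defn}
A folded complex $Y$ is \emph{boundary reduced} if $\partial Y$ has neither long blocks nor long chains. It is \emph{strongly boundary reduced} if $\partial Y$ has neither half-blocks nor half-chains.
\end{defn}

To \emph{fill} one of these four kinds of path in $\partial Y$ is to glue along it a new copy of the corresponding polygon, strip or ring. (Filling a block of length $4g$ identifies its ends.) The folding process uses two procedures.
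\begin{description}
\item[(BR)] Fold $Y$: merge edges that leave a vertex reading the same letter, and merge polygons with the same attaching path, for as long as possible. Then fill a long block of $\partial Y$ or, if there is none, a long chain. Repeat until $Y$ is folded and boundary reduced.
\item[(SBR)] Fill half-blocks and half-chains of $\partial Y$, one at a time and without folding, for as long as there are any.
\end{description}

\begin{prop}\label{prop:terminates}
Let $Y$ be a finite labeled complex carrying $J$. Then \textup{(BR)} followed by \textup{(SBR)} is well defined and terminates. The result is a finite, folded, strongly boundary reduced complex carrying $J$.
\end{prop}

\begin{proof}
Because $\Upsilon_J$ covers $\Sigma_g$, the map $r$ factors through every fold and extends over every filling. It therefore remains surjective on $\pi_1$.

\emph{(BR) terminates.} Each fold reduces the number of cells. A surjective morphism, such as a fold, cannot increase $|\partial Y|$, since the preimages of an exposed edge are exposed. By Lemma \ref{lem:wrap}, a path filled in (BR) consists of distinct exposed edges. They are traded for the edges of its complement, so $|\partial Y|$ drops.

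\emph{In (SBR), the complex stays folded and boundary reduced.} For each boundary cycle, list the numbers $b-(2g-1)$, where $b$ runs over the lengths of its maximal blocks, as a periodic sequence. A long block appears as an entry $\ge2$. If there is none, a long chain appears as a string $1,0,\ldots,0,1$, possibly with no zeros. So $Y$ is boundary reduced if and only if
\begin{equation}\label{eq:sum}
\text{every string of consecutive entries has sum at most }1.
\end{equation}

A half-block is then an entry $1$. By \eqref{eq:sum} its cycle has at least two maximal blocks, so the hanging half-edges at its two ends are distinct. Filling joins them by a reduced path through new vertices, so $Y$ stays folded. The two neighboring blocks each gain an edge, and the new blocks have length at most $1$. Thus in each period
\[
\ldots,x,\,1,\,y,\ldots\qquad\text{becomes}\qquad\ldots,x+1,\,N,\,y+1,\ldots,
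\]
where $N$ is a non-empty string of negative entries. (If the cycle has only two maximal blocks, the remaining entry is raised twice.) A long block or long chain in the new boundary would give a string of non-negative entries with sum at least $2$. This string avoids the copies of $N$. Undo each raise in it and append the adjacent deleted $1$. The result is an old string with the same sum, contrary to \eqref{eq:sum}.

Filling a half-chain occupies each of its hanging half-edges once, so again $Y$ stays folded. Its boundary cycle is replaced by one whose blocks have length at most $1$, so \eqref{eq:sum} persists.

\emph{(SBR) terminates.} We use the count that \cite[Lemma 5.1]{MP22} applies to cyclic subgroups. Each new polygon brings $2g-1$ vertices and $2g$ edges, so the number of hanging half-edges grows by $4g(2g-1)-4g>0$. This number is at most $(4g-1)|\partial Y|$, and $|\partial Y|$ is constant during (SBR).
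\end{proof}

\section{Core surfaces and their construction}\label{sec:core}

\subsection{The hull of the axes}

\begin{defn}[Hull]
Let $1\ne J\le\Gamma_g$. The \emph{axes of $J$} are those of its non-trivial elements. Let $\HH(J)$ be the set of half-planes that contain all the axes of $J$, and put
\[
\KK(J)=\bigcap_{H\in\HH(J)}\overline H .
\]
This is a $J$-invariant convex union of chambers with the axes in its interior. (It is the whole plane if $\HH(J)$ is empty.) The \emph{hull} $K(J)$ is the corresponding convex subcomplex.
\end{defn}

\begin{lem}[Basic properties of the hull]\label{lem:hull}
Write $K=K(J)$ and $\KK=\KK(J)$.
\begin{enumerate}
\item $J\backslash K$ contains every shortest cycle of $\Upsilon_J$.
\item Every boundary cycle of $J\backslash K$ is a shortest cycle.
\item $J\backslash K$ contains the polygons along every half-block, long block, long chain or half-chain that it contains. In particular, it is strongly boundary reduced.
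\item If $Y$ is strongly boundary reduced and carries $J$, then $r$ embeds $Y$ in $\Upsilon_J$, with image containing $J\backslash K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A shortest cycle lifts to a geodesic that is shifted along itself by some $1\neq\gamma\in J$. Suppose a vertex $v$ of this geodesic lies outside some $H\in\HH(J)$. The geodesic crosses $\partial H$ at most once. So, replacing $\gamma$ by $\gamma^{-1}$ if necessary, $\gamma^nv\notin H$ for all $n\ge0$. Then all the walls $\gamma^{-n}\partial H$ separate $v$ from the axis of $\gamma$. Only finitely many walls do so, and hence a non-trivial power of $\gamma$ preserves $\partial H$. Thus $\partial H$ is the axis, which is impossible because the axis lies in $H$.

(2) We show that a boundary path of $K$ crosses no wall twice. It follows a component $\beta$ of $\partial\KK$, which is not a closed curve since $\KK$ is convex and unbounded. The maximal block at a corner $c$ of $\beta$ has fewer than $2g$ edges, so it crosses distinct walls, all passing through $c$. A wall $W$ that is crossed twice therefore passes through two corners $c\ne c'$ of $\beta$, and also through the interior of $\KK$.

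By convexity $W\cap\KK=[c,c']$. The part of $\KK$ on one side of $W$ is then the compact disc bounded by $[c,c']$ and an arc of $\beta$. An axis of $J$ meeting this closed side of $W$ would have a whole ray in that disc. So the opposite half-plane belongs to $\HH(J)$, and $W$ misses the interior of $\KK$, a contradiction.

(3) Lemma \ref{lem:convex} covers everything except half-chains. A half-chain lifts to one side of the strip along a wall, and a non-trivial element of $J$ shifts this strip along itself. The wall is thus an axis of $J$. So the centers of the polygons of the strip are interior to $\KK$, and these polygons lie in $K$.

(4) By Proposition \ref{prop:local}, $Y=J\backslash X$ with $X$ convex. The set $\XX$ contains every axis of $J$, as a limit of segments $[\gamma^{-n}x,\gamma^nx]$ with $x\in\XX$. Let $H$ be a half-plane with $\XX\subseteq\overline H$. An axis not contained in $H$ would equal $\partial H$. It would then be a component of $\partial\XX$, and would give a half-chain in $\partial Y$. Hence $H\in\HH(J)$. Intersecting over all such $H$ gives $\KK\subseteq\XX$.
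\end{proof}

\begin{thm}[Core surfaces are hulls]\label{thm:hull}
For every $1\ne J\le\Gamma_g$ we have $\core(J)=J\backslash K(J)$. This complex is compact if $J$ is f.g.
\end{thm}

\begin{proof}
Put $C=J\backslash K(J)$. By Lemma \ref{lem:hull}(1), $U_J\subseteq C$. Let $T$ be a component of $\Upsilon_J\setminus U_J$ that is not contained in $C$. A cell outside $C$ has a vertex outside $C$, so $T$ contains such a vertex. A lift of this vertex lies in a half-plane disjoint from $K(J)$. This half-plane projects into $T$ and has points arbitrarily far from the $J$-invariant set $K(J)$. So $T$ has infinitely many polygons, and $\core(J)\subseteq C$.

Suppose that $J$ is f.g. Apply Proposition \ref{prop:terminates} to a wedge of generators. By Lemma \ref{lem:hull}(4) the resulting finite complex contains $C$, so $C$ is compact. The frontier of $C$ in $\Upsilon_J$ is covered by its boundary cycles, which lie in $U_J$ by Lemma \ref{lem:hull}(2). A component of $\Upsilon_J\setminus U_J$ that meets $C$ is therefore contained in $C$, and has finitely many polygons. Hence $C\subseteq\core(J)$.

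For general $J$, take an open cell $\sigma$ of $K(J)$ and an element $1\ne\gamma\in J$. Only finitely many half-planes contain the axis of $\gamma$ and miss a vertex of $\sigma$. For each of them, choose an element of $J$ whose axis it does not contain. These elements and $\gamma$ generate a f.g.\ subgroup $J_0$ with $\sigma\subseteq K(J_0)$, so $\sigma$ projects into $\core(J_0)$. We finish by lifting paths, as in \cite[Lemma 5.4]{MP22}. By Corollary \ref{cor:cycles}, $U_{J_0}$ maps into $U_J$. So if $\sigma$ projects into a component $T$ of $\Upsilon_J\setminus U_J$, then it projects into a finite component $T_0$ of $\Upsilon_{J_0}\setminus U_{J_0}$. Curves in $T$ starting in the image of $\sigma$ lift to $T_0$, so $T$ is finite too. Thus $\sigma$ projects into $\core(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
As $K(J)$ is contractible, the inclusion of the subcomplex $\core(J)=J\backslash K(J)$ in $\Upsilon_J$ is a homotopy equivalence, so $\core(J)$ is a deformation retract. With Lemma \ref{lem:hull}(2) and (3) this proves (1). It also shows that $J$ is f.g.\ if $\core(J)$ is compact, which completes (2). For (3), note that $\HH(L)\subseteq\HH(J)$, so $K(J)\subseteq K(L)$.
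\end{proof}

In particular, $\core(J)$ determines $J$ up to conjugacy, as the image of its fundamental group. So core surfaces correspond bijectively to conjugacy classes of subgroups. The compact ones can be recognized from their boundary, as in \cite[Proposition 5.9]{MP22}.

\begin{cor}\label{cor:intrinsic}
A compact connected tiled surface $Y$, other than a point, is a core surface if and only if it is strongly boundary reduced and its boundary cycles are shortest cycles of $Y$.
\end{cor}

\begin{proof}
Necessity is part of Theorem \ref{thm:main}(1). Conversely, let $Y$ carry $J$. By Proposition \ref{prop:local}, $\pi_1(Y)\cong J$, and this group is non-trivial because $Y$ is closed or has an essential boundary cycle. By Lemma \ref{lem:hull}(4), $Y\supseteq\core(J)\supseteq U_J$. So the boundary cycles of $Y$ are also shortest in $\Upsilon_J$. The frontier argument in the proof of Theorem \ref{thm:hull} now gives $Y\subseteq\core(J)$.
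\end{proof}

\subsection{The folding process}

\begin{thm}[Foldings]\label{thm:folding}
Let $J\le\Gamma_g$ be generated by the words $w_1,\ldots,w_k$. Whatever choices are made, the following process is well defined and terminates with $\core(J)$.
\begin{enumerate}
\item Discard the words that are trivial in $\Gamma_g$. Shorten $w_1$ cyclically to a shortest representative of its conjugacy class, and conjugate $J$ and the other words accordingly. In $w_2,\ldots,w_k$ and their inverses, cancel backtracks and replace long blocks and long chains by their complements for as long as possible. Let $Y$ be the wedge of loops reading the resulting words.
\item Apply \textup{(BR)} to $Y$.
\item Apply \textup{(SBR)} to the result.
\end{enumerate}
\end{thm}

\begin{proof}
Every replacement in the first step shortens a word. By Lemma \ref{lem:geodesics} and the proof of Corollary \ref{cor:cycles}, such replacements detect the trivial words, make $w_1$ cyclically shortest, and make the other words geodesic. If $J=1$, then $Y$ is a vertex and we are done. So let $J\ne1$.

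The wedge $Y$ carries $J$, with the wedge point sent to the image of the base vertex $u\in\tsg$. Its first loop maps to a shortest cycle, which lies in $J\backslash K(J)$ by Lemma \ref{lem:hull}(1). Hence $Ju\subseteq K(J)$. The other loops give geodesics between points of $Ju$, which lie in $K(J)$ by Lemma \ref{lem:convex}. So $r(Y)\subseteq J\backslash K(J)$.

Folds do not change $r(Y)$, and fillings preserve this inclusion by Lemma \ref{lem:hull}(3). By Proposition \ref{prop:terminates}, the process ends with a strongly boundary reduced complex carrying $J$. By Lemma \ref{lem:hull}(4), $r$ embeds this complex with image containing $J\backslash K(J)$. It is therefore $J\backslash K(J)$, which is $\core(J)$ by Theorem \ref{thm:hull}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Epilogue}

We did not need, and have not reproved, the descriptions of the complementary components in \cite[Proposition 5.3(4),(7)]{MP22} or the non-compact case of \cite[Proposition 5.9]{MP22}.

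We close with the analog of Takahasi's theorem that \cite[Theorem 1.2]{MP22} quotes from \cite{MP23}. We follow Magee and Puder's method of boundary reduced closures, with Proposition \ref{prop:local} in place of the Birman--Series theorem.

\begin{cor}
For f.g.\ $J\le\Gamma_g$ there are finitely many subgroups $J_i\ge J$, with compact pointed deformation retracts $Y_i\subseteq\Upsilon_{J_i}$, such that for every $L\ge J$ exactly one $Y_i$ embeds in the pointed cover $\Upsilon_L$. This embedding is $\pi_1$-injective.
\end{cor}

\begin{proof}
A boundary reduced subcomplex $Z\subseteq\Upsilon_L$ contains the polygon along each of its long blocks, since otherwise the block would lie in $\partial Z$. It also contains the strip along each of its long chains. To see this, cut the strip at those of its inner edges that lie in $Z$. A piece with two or more polygons would give a long chain in $\partial Z$, and a piece with one polygon is bordered by a long block.

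Fix generating words for $J$, and take the loops reading them at the base point of $\Upsilon_L$. Repeatedly adjoin the polygons of $\Upsilon_L$ along a long block of the boundary or, failing that, a long chain. As in Proposition \ref{prop:terminates}, each move lowers the boundary length, and it adds no more polygons than that length. So the resulting complex $Y_L$ has size bounded independently of $L$, and only finitely many pointed complexes $Y_i$ arise. By the first paragraph, $Y_L$ is the smallest boundary reduced subcomplex containing the loops. If $Y_{L'}$ embeds in $\Upsilon_L$, its image thus contains $Y_L$, and equals $Y_L$ by the minimality of $Y_{L'}$.

Let $J_i$ be the image of $\pi_1(Y_i)$ in $\Gamma_g$. Procedure (SBR) enlarges $Y_i$ to a strongly boundary reduced complex that deformation retracts onto it. By Proposition \ref{prop:local}, $Y_i$ embeds in $\Upsilon_{J_i}$ as a deformation retract. In particular $\pi_1(Y_i)$ injects into $\Gamma_g$.
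\end{proof}

\end{document}
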